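\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jb}{\boldsymbol{j}}
\newcommand{\kb}{\boldsymbol{k}}
\newcommand{\lb}{\boldsymbol{l}}
\newcommand{\nb}{\boldsymbol{n}}
\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\yb}{\boldsymbol{y}}
\newcommand{\zb}{\boldsymbol{z}}
\newcommand{\ab}{\boldsymbol{\alpha}}
\newcommand{\nub}{\boldsymbol{\nu}}
\newcommand{\xib}{\boldsymbol{\xi}}
\newcommand{\ob}{\boldsymbol{0}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\seq}{\mathfrak{s}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\allowdisplaybreaks

\title[A short proof of the Faber spline characterization]
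{A short proof of the Faber spline characterization of spaces with higher mixed regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Derevianko and Ullrich characterized Besov and Triebel--Lizorkin spaces of dominating mixed smoothness by the coefficients of a tensorized Faber spline expansion of order $2m$. We give a short proof of their theorem in its full range of parameters. Both halves of the norm equivalence, in both scales of spaces, follow from one estimate for a mixed difference. It is applied once to the Littlewood--Paley decomposition and once to the spline expansion. Local means, convolution estimates for the basis functions and quasi-interpolation are not needed. The argument also gives the norm equivalence without a support condition and includes the Faber--Schauder case $m=1$.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the main theorem of Derevianko and Ullrich \cite[Theorem 3.1]{DU20}. It says that a compactly supported function from a space $S^r=S^r_{p,\theta}B$ or $S^r=S^r_{p,\theta}F$ of mixed smoothness has an expansion
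\begin{equation}\label{expansion}
f=\sum_{\jb\in\N_{-1}^d}\sum_{\kb\in\Z^d}\lambda_{\jb,\kb}(f)\,s_{\jb,\kb}
\end{equation}
into tensorized Faber splines of order $2m$, and that the quasi-norm of $f$ is equivalent to that of its coefficients in a sequence space $\seq^r$. Each coefficient involves a bounded number of function values, and the admissible smoothness $r$ grows with $m$.

For hat functions, that is for $m=1$, results of this kind are due to Triebel \cite{Tr10}, D\~ung \cite{Du11} and Byrenheid \cite{By18}, see also \cite{HMOT}. The univariate Faber splines of higher order were constructed in \cite{DU19}. Related sampling characterizations use interpolating wavelets \cite{Do92}, B-spline quasi-interpolation \cite{Du11,Du16} or trigonometric interpolation \cite{BU17}.

The proof in \cite{DU20} is the only proof of the full theorem that we know. It rests on three separate estimates, Propositions 3.6--3.8 there. The coefficients are bounded with Peetre's maximal function. For the converse, the spaces are described by local means, and the local means of the basis functions are estimated (Lemma 3.5 there). This is followed by a counting argument in the $B$-case and by a lemma of Kyriazis \cite{Ky03} in the $F$-case. The expansion itself is derived from reproduction lemmas and a comparison with quasi-interpolation operators.

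We show that the converse needs no machinery of its own. Let $\Delta_{\jb}$ be the mixed difference that occurs in $\lambda_{\jb,\kb}$, and let $\omega_{\jb}f$ be the step function whose value on a dyadic cell of level $\jb$ is the supremum of $|\Delta_{\jb}f|$ over this cell. With $Y$ the weighted space $\ell_\theta(L_p)$ or $L_p(\ell_\theta)$ behind $S^r$, the proof is the chain
\begin{equation}\label{chain}
\|f\|_{S^r}+\|\lambda(f)\|_{\seq^r}\ \lesssim\ \|(\omega_{\jb}f)\|_Y\ \lesssim\ \min\big\{\|f\|_{S^r},\|\lambda(f)\|_{\seq^r}\big\}.
\end{equation}
The first inequality holds because the Littlewood--Paley pieces and the coefficients are both weighted averages of $\Delta_{\jb}f$. The second is one estimate used twice. Band-limited functions and splines satisfy the same pointwise Bernstein inequality, and differences are integrals of derivatives. The additional smoothness $1/p$ in the $B$-case appears because a difference of order $2m$ of a spline vanishes away from the knots.

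The individual tools are known. Estimating differences of band-limited functions by Peetre's maximal function \cite{Pe75} goes back, in the mixed setting, to Schmeisser and Triebel \cite[2.3.3]{ST87} and Ullrich \cite{Ul06}, who characterized the spaces by differences; see also \cite{Ng26}. The summation over shifted levels is that of \cite{HMOT,By18,DU20}. A recent short version, giving a one-sided bound for piecewise constant sampling, is \cite[Proposition 3]{KNU26}. Differences of spline series are a classical route to inverse theorems \cite{DP88,Du11}, and D\~ung \cite{Du16} has direct and inverse theorems for quasi-interpolation in periodic Sobolev spaces. Treating both scales through one lattice of function sequences is the viewpoint of Hedberg and Netrusov \cite{HN07}. Step 1 of Lemma~\ref{lem-exp} is a one-level version of the argument for \cite[Lemma 3.1]{DU19}. Our contribution is the reduction of the whole theorem to \eqref{chain}.

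No result of \cite{DU19,DU20} and no characterization of the spaces other than their Fourier-analytic definition is used. We quote two classical facts on splines, which are needed to define the system, the boundedness of band-limited $L_p$-functions, and the maximal inequalities of Hardy--Littlewood and Fefferman--Stein.

\textbf{Outline.} Section 2 introduces the system and proves that \eqref{expansion} holds pointwise. The main theorem is stated and proved in Section 3. Section 4 contains two complements which are not needed for it. The definitions of the spaces and the maximal inequality are given in Appendix A.

\textbf{Notation.} We fix $m,d\in\N$ and put $\N_{-1}=\{-1,0,1,\dots\}$. Vectors are printed in bold. As in \cite{DU20}, $|\nb|_1=n_1+\dots+n_d$ is a signed sum. Thus $|\nb|_1=|\nb_+|_1-|\nb_-|_1$, where $\nb_\pm$ has the entries $\max\{\pm n_i,0\}$. For $\jb\in\N_{-1}^d$ let $e(\jb)=\{i:j_i\ge0\}$ and $2^{-\jb}\xib=(2^{-j_1}\xi_1,\dots,2^{-j_d}\xi_d)$. The operator $\Delta_t^n$ is the $n$-th power of $\Delta_tf=f(\cdot+t)-f$, and $\Delta_t^{n,i}$ is this operator acting in the $i$-th variable. We write $\langle f,g\rangle=\int fg$. The spectrum of $f$ is the support of its Fourier transform $\cf f$. Rectangles have sides parallel to the axes. The constants in $\lesssim$ and $\asymp$ may depend on the fixed parameters, but not on functions, levels or points.

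\section{The tensorized Faber spline system}

\subsection{Univariate basis functions}
A spline of order $2m$ is a piecewise polynomial of degree less than $2m$ and of class $C^{2m-2}$. At the knots, its derivative of order $2m-1$ is taken from the right. The B-splines $N_1=\chi_{[0,1)}$, $N_n=N_{n-1}*N_1$ are nonnegative and supported in $[0,n]$, and their integer translates sum to one. Since $N_n'=N_{n-1}-N_{n-1}(\cdot-1)$, the function $N_{2m}^{(m)}$ is a finite combination of integer translates of $N_m$, and $N_n^{(n)}$ is the measure $g\mapsto(-1)^n\Delta_1^ng(0)$.

Let $V_j$ be the closed span of $\{N_m(2^j\cdot-k)\}_{k\in\Z}$ in $L_2(\R)$. These spaces are nested, and we put $W_j=V_{j+1}\ominus V_j$. The Chui--Wang wavelet is $\psi=v^{(m)}$, where
\[
v(x)=2^{1-2m}\sum_{\nu=0}^{2m-2}(-1)^\nu N_{2m}(\nu+1)N_{2m}(2x-\nu).
\]
The definition of the system relies on the following two facts.
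\begin{itemize}
\item[(S1)] (Schoenberg \cite{Sch73}, see also \cite{Ch92}.) There is a spline $L=\sum_nc_nN_{2m}(\cdot+m-n)$, with exponentially decaying $c_n$, such that $L(0)=1$ and $L(k)=0$ for $k\in\Z\setminus\{0\}$.
\item[(S2)] (Chui and Wang \cite{CW92}.) The functions $\psi(\cdot-k)$, $k\in\Z$, form a Riesz basis of $W_0$. The dual basis in $W_0$ consists of the translates of $\psi^*=\sum_nc_n^*\psi(\cdot-n)$, with exponentially decaying $c_n^*$.
\end{itemize}
Put $s=(-1)^m\sum_nc_n^*v(\cdot-n)$, so that $s^{(m)}=(-1)^m\psi^*$. For $j\ge0$ and $k\in\Z$ define
\begin{align*}
s_{-1,k}&=L(\cdot-k), & \lambda_{-1,k}(f)&=f(k),\\
s_{j,k}&=s(2^j\cdot-k), & \lambda_{j,k}(f)&=\sum_{\nu=0}^{2m-2}(-1)^\nu N_{2m}(\nu+1)\,\Delta^{2m}_{2^{-j-1}}f\Big(\frac{2k+\nu}{2^{j+1}}\Big).
\end{align*}
For every $j\ge-1$, the function $s_{j,k}$ is a spline of order $2m$ with knots in $2^{-j-1}\Z$. The decay of $c_n$ and $c_n^*$ gives a $\gamma>0$ with
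\begin{equation}\label{decay}
|L^{(\alpha)}(x)|+|s^{(\alpha)}(x)|\lesssim e^{-\gamma|x|},\qquad 0\le\alpha\le2m-1.
\end{equation}
If $g$ is a spline of order $2m$, then $m$ integrations by parts and the formula for $N_n^{(n)}$ yield
\begin{equation}\label{parts}
\langle g^{(m)},N_m(\cdot-k)\rangle=\Delta_1^mg(k),\qquad
\langle g^{(m)},\psi(\cdot-k)\rangle=(-1)^m\lambda_{0,k}(g).
\end{equation}

\begin{remark}
These are the functions $s_{2m;j,k}$ and the functionals $\lambda_{2m;j,k}$ of \cite{DU20}, except for the factor $(-1)^m$ in $s$. This factor is absent from the formulas there, but \eqref{expansion} requires it when $m$ is odd. For $m=1$, for instance, $\psi^*=\psi$ and $\lambda_{0,0}(v)=-1$.
\end{remark}

\subsection{Multivariate basis functions}
For $\jb\in\N_{-1}^d$ and $\kb\in\Z^d$ let $s_{\jb,\kb}$ and $\lambda_{\jb,\kb}$ be the tensor products of the $s_{j_i,k_i}$ and of the $\lambda_{j_i,k_i}$, and write $\lambda(f)=(\lambda_{\jb,\kb}(f))_{\jb,\kb}$. Put
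\[
\Delta_{\jb}=\prod_{i\in e(\jb)}\Delta^{2m,i}_{2^{-j_i-1}},
\]
an empty product being the identity. Let $\xb_{\jb;\kb,\nub}$ have the coordinates $2^{-j_i}(k_i+\nu_i/2)$ for $i\in e(\jb)$ and $k_i$ otherwise. Since $\sum_\nu N_{2m}(\nu+1)=1$,
\begin{equation}\label{coef}
\lambda_{\jb,\kb}(f)=\sum_{\nub\in\{0,\dots,2m-2\}^d}\ \prod_{i\in e(\jb)}(-1)^{\nu_i}\prod_{i=1}^dN_{2m}(\nu_i+1)\ \Delta_{\jb}f(\xb_{\jb;\kb,\nub}).
\end{equation}

\subsection{Pointwise convergence}

\begin{lemma}\label{lem-exp}
If $f$ is bounded and continuous on $\R^d$, then for every $\xb\in\R^d$
\[
f(\xb)=\lim_{N\to\infty}\sum_{\jb\in\{-1,\dots,N-1\}^d}\ \sum_{\kb\in\Z^d}\lambda_{\jb,\kb}(f)\,s_{\jb,\kb}(\xb).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $d=1$. The spline $J_Nf=\sum_nf(2^{-N}n)L(2^N\cdot-n)$ interpolates $f$ on $2^{-N}\Z$. We claim that
\begin{equation}\label{onelevel}
J_1f-J_0f=\sum_{k\in\Z}\lambda_{0,k}(f)\,s_{0,k}.
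\end{equation}
At a fixed point, each side is a combination of the values $f(n/2)$ with absolutely summable weights. So we may assume that $f$ has compact support. Then $(J_Nf)^{(m)}\in V_N$. The spline $g=J_1f-J_0f$ vanishes on $\Z$, hence $g^{(m)}\in W_0$ by the first identity in \eqref{parts}. The second identity and $\psi(\cdot-k)\perp V_0$ give
\[
\langle g^{(m)},\psi(\cdot-k)\rangle=(-1)^m\lambda_{0,k}(J_1f)=(-1)^m\lambda_{0,k}(f).
\]
By (S2), the two sides of \eqref{onelevel} have the same $m$-th derivative. Both vanish at infinity, so they are equal.

\emph{Step 2.} Dilating \eqref{onelevel} and telescoping, we get $J_Nf(x)=\sum_{j=-1}^{N-1}\sum_k\lambda_{j,k}(f)s_{j,k}(x)$. For fixed $x$ this is an identity between finite measures applied to $f$. Taking products of these measures shows that the $N$-th sum in the lemma equals
\[
\sum_{\nb\in\Z^d}f(2^{-N}\nb)\prod_{i=1}^dL(2^Nx_i-n_i).
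\]
The weights sum to one, because $\sum_nL(\cdot-n)$ is the constant $\sum_nc_n$ and has the value $1$ at $0$. By \eqref{decay} their absolute sum is bounded, and the part with $|2^N\xb-\nb|_\infty>N$ tends to zero. The other nodes $2^{-N}\nb$ lie within $N2^{-N}$ of $\xb$ in each coordinate. Hence the sum tends to $f(\xb)$.
\end{proof}

\section{Sampling characterization of mixed smoothness spaces}

The spaces in the following theorem are defined in Appendix A.1.

\begin{theorem}\label{main}
Let $m,d\in\N$ and $0<p,\theta\le\infty$. Consider one of the following cases.
\begin{itemize}
\item[(i)] $S^r=S^r_{p,\theta}B$ and $\seq^r=s^r_{p,\theta}b$, where $1/p<r<\min\{2m-1+1/p,\,2m\}$.
\item[(ii)] $S^r=S^r_{p,\theta}F$ and $\seq^r=s^r_{p,\theta}f$, where $p<\infty$ and $\max\{1/p,1/\theta\}<r<2m-1$.
\end{itemize}
Then every $f\in S^r$ is a bounded continuous function, the series \eqref{expansion} converges absolutely to $f$ at every point, and
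\[
\|\lambda(f)\|_{\seq^r}\asymp\|f\|_{S^r}.
\]
If $\max\{p,\theta\}<\infty$, the series converges unconditionally in $S^r$. If $f$ has compact support or $p<\infty$, it converges unconditionally in $S^{r-\varepsilon}$ for every $\varepsilon>0$.
\end{theorem}

\begin{remark}
For $m\ge2$ and compactly supported $f$ this is \cite[Theorem 3.1]{DU20}. The conditions $p>1/(2m)$ and, in case (ii), $\theta>1/(2m)$ stated there follow from the conditions on $r$.
\end{remark}

\subsection{Auxiliary statements}
Let $Y$ be the space $\ell_\theta(L_p)$ in case (i) and $L_p(\ell_\theta)$ in case (ii), with the weight $2^{r|\jb|_1}$. The Littlewood--Paley pieces $\delta_{\jb}[f]$, the cells $I_{\jb,\kb}$ of level $\jb$ and their indicator functions $\chi_{\jb,\kb}$ are as in Appendix A.1. Fix a number $a$ with
\begin{equation}\label{choice}
1/p<a<r\ \text{ in case (i)},\qquad \max\{1/p,1/\theta\}<a<r\ \text{ in case (ii)}.
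\end{equation}
For a bounded measurable function $h$, Peetre's maximal function is
\[
P_{\jb}h(\xb)=\sup_{\yb\in\R^d}\frac{|h(\yb)|}{w_{\jb}(\xb-\yb)},\qquad w_{\jb}(\xb)=\prod_{i=1}^d(1+2^{j_i}|x_i|)^a.
\]
From $w_{\jb}(\xb+\yb)\le w_{\jb}(\xb)w_{\jb}(\yb)$ we get
\begin{equation}\label{slow}
|h(\yb)|\le P_{\jb}h(\yb)\le w_{\jb}(\xb-\yb)\,P_{\jb}h(\xb).
\end{equation}
In particular, $P_{\jb}h$ is \emph{almost constant} on the cells of level $\jb$, in the sense that it varies there by a factor of at most $2^{ad}$. Further, for $\eta\in C_c^\infty(\R^d)$,
\begin{equation}\label{mult}
\big|\cf^{-1}[\eta(2^{-\jb}\cdot)\cf h]\big|\le C_\eta\,P_{\jb}h.
\end{equation}
Indeed, the operator is a convolution with a dilate of $\cf^{-1}\eta$, and $w_{\ob}\cf^{-1}\eta$ is integrable.

A \emph{block of level} $\lb\in\N_{-1}^d$ is a pair of functions $(g,h)$ of one of the following two types. To each type we attach an order $\sigma$.
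\begin{itemize}
\item[(I)] $g=h$ is bounded and has its spectrum in $\prod_i[-2^{l_i+2},2^{l_i+2}]$. Here $\sigma=2m$.
\item[(II)] $g=\sum_{\kb}\mu_{\kb}s_{\lb,\kb}$ and $h=\sum_{\kb}\mu_{\kb}\chi_{\lb,\kb}$ with a bounded sequence $(\mu_{\kb})$. Here $\sigma=2m-1$.
\end{itemize}
Both types satisfy the same Bernstein inequality.

\begin{lemma}\label{lem-bern}
If $(g,h)$ is a block of level $\lb$ and $\ab\in\{0,\dots,\sigma\}^d$, then
\[
|D^{\ab}g|\lesssim2^{\ab\cdot\lb}P_{\lb}h.
\]
For type {\rm(II)} the same bound holds for $\sum_{\kb}|\mu_{\kb}D^{\ab}s_{\lb,\kb}|$.
\end{lemma}

\begin{proof}
For type (I) apply \eqref{mult} with an $\eta$ that equals $(\mathrm{i}\xib)^{\ab}$ near $[-4,4]^d$. For type (II) note that $\xb_{\lb;\kb,\ob}\in I_{\lb,\kb}$, so that $|\mu_{\kb}|\le w_{\lb}(\xb-\xb_{\lb;\kb,\ob})P_{\lb}h(\xb)$. By \eqref{decay},
\[
\sum_{\kb}|\mu_{\kb}D^{\ab}s_{\lb,\kb}(\xb)|\lesssim2^{\ab\cdot\lb}P_{\lb}h(\xb)\Big(\sup_{t\in\R}\sum_{k\in\Z}(1+|t-k|)^ae^{-\gamma|t-k|}\Big)^d.\qedhere
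\]
\end{proof}

They also satisfy the same maximal inequality. If $(g_{\lb},h_{\lb})$ is a block of level $\lb$ for every $\lb$, then
\begin{equation}\label{max}
\|(P_{\lb}h_{\lb})\|_Y\lesssim\|(h_{\lb})\|_Y.
\end{equation}
This is Peetre's inequality, and its short proof is included in Appendix A.2.

For a bounded continuous function $f$ we now define
\[
\omega_{\jb}f=\sum_{\kb\in\Z^d}\Big(\sup_{I_{\jb,\kb}}|\Delta_{\jb}f|\Big)\chi_{\jb,\kb}.
\]

\begin{lemma}\label{lem-diff}
If $f$ is bounded and continuous, then $\|f\|_{S^r}+\|\lambda(f)\|_{\seq^r}\lesssim\|(\omega_{\jb}f)\|_Y$.
\end{lemma}

\begin{proof}
We have $|\Delta_{\jb}f|\le\omega_{\jb}f$, and \eqref{max} applies to the step functions $\omega_{\jb}f$. So it suffices to show that
\[
\Big|\sum_{\kb}\lambda_{\jb,\kb}(f)\chi_{\jb,\kb}\Big|+|\delta_{\jb}[f]|\lesssim P_{\jb}(\Delta_{\jb}f).
\]
For the first term this follows from \eqref{coef}, since $w_{\jb}(\xb-\xb_{\jb;\kb,\nub})\lesssim1$ for $\xb\in I_{\jb,\kb}$. For the second term we divide by the symbol of $\Delta_{\jb}$. This gives $\delta_{\jb}[f]=\cf^{-1}[\eta(2^{-\jb}\cdot)\cf\Delta_{\jb}f]$ with
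\[
\eta(\xib)=\prod_{i\in e(\jb)}\frac{\varphi_0(\xi_i)}{(e^{\mathrm{i}\xi_i/2}-1)^{2m}}\ \prod_{i\notin e(\jb)}\varphi_{-1}(\xi_i/2).
\]
The denominators have no zeros on $\{1\le|\xi_i|\le4\}$, which contains the support of $\varphi_0$. Hence $\eta\in C_c^\infty(\R^d)$. Only $2^d$ different functions $\eta$ occur, and \eqref{mult} completes the proof.
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{prop-main}
For $\lb\in\N_{-1}^d$ let $(g_{\lb},h_{\lb})$ be blocks of level $\lb$, all of the same type, with $(h_{\lb})\in Y$. Then $\sum_{\lb}\sup P_{\lb}h_{\lb}<\infty$, the series $f=\sum_{\lb}g_{\lb}$ converges uniformly to a bounded continuous function, and
\[
\|(\omega_{\jb}f)\|_Y\lesssim\|(h_{\lb})\|_Y.
\]
\end{prop}

\begin{proof}
Put $G_{\lb}=P_{\lb}h_{\lb}$. By \eqref{max}, $\|(G_{\lb})\|_Y\lesssim\|(h_{\lb})\|_Y$. Since $G_{\lb}$ is almost constant on cells of volume $\asymp2^{-|\lb|_1}$,
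\[
\sup G_{\lb}\lesssim2^{|\lb|_1/p}\|G_{\lb}\|_p\le2^{-(r-1/p)|\lb|_1}\|(G_{\jb})\|_Y.
\]
This is summable over $\lb$. As $|g_{\lb}|\lesssim G_{\lb}$ by Lemma~\ref{lem-bern}, the first two assertions follow.

\emph{Step 1: one block.} Let $\jb,\lb\in\N_{-1}^d$ and $\nb=\jb-\lb$. The number $\omega_{\jb}g_{\lb}(\xb)$ depends only on the values of $g_{\lb}$ in the rectangle
\[
Q=\{\yb:\ |y_i-x_i|\le(m+1)2^{-j_i},\ i=1,\dots,d\}.
\]
If $n_i>0$, then $j_i\ge0$, so $\Delta_{\jb}$ contains $2m$ first order differences in direction $i$. In each such direction we write $\sigma$ of them as an integral,
\[
\Delta_t^\sigma g(y)=\int_{[0,t]^\sigma}g^{(\sigma)}(y+t_1+\dots+t_\sigma)\,dt_1\cdots dt_\sigma,\qquad t=2^{-j_i-1}.
\]
All other differences are estimated by the triangle inequality. Put $\alpha_i=\sigma$ if $n_i>0$ and $\alpha_i=0$ otherwise. For $\yb\in Q$ we have $w_{\lb}(\xb-\yb)\lesssim2^{a|\nb_-|_1}$. Therefore Lemma~\ref{lem-bern} and \eqref{slow} give
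\begin{equation}\label{key}
\omega_{\jb}g_{\lb}(\xb)\lesssim2^{-\ab\cdot\jb}\sup_Q|D^{\ab}g_{\lb}|\lesssim2^{-\sigma|\nb_+|_1+a|\nb_-|_1}\,G_{\lb}(\xb).
\end{equation}
Now fix $\nb\in\Z^d$ and let $\jb$ vary, with $g_{\lb}=0$ for $\lb\notin\N_{-1}^d$. The weights of $Y$ satisfy $2^{r|\jb|_1}=2^{r|\nb_+|_1-r|\nb_-|_1}2^{r|\lb|_1}$. Hence
\begin{equation}\label{shift}
\|(\omega_{\jb}g_{\jb-\nb})_{\jb}\|_Y\lesssim2^{-(\tau-r)|\nb_+|_1-(r-a)|\nb_-|_1}\,\|(G_{\lb})\|_Y
\end{equation}
holds with $\tau=\sigma$. We have $\tau>r$, except possibly for blocks of type (II) in case (i).

\emph{Step 2: the knots.} Let the blocks be of type (II). Suppose that for some $i$ with $n_i>0$ the $i$-th side of $Q$ contains no point of $2^{-l_i-1}\Z$. Then on $Q$ the function $g_{\lb}$ is a polynomial of degree less than $2m$ in the $i$-th variable, and $\omega_{\jb}g_{\lb}(\xb)=0$. So in \eqref{key} we may replace $G_{\lb}$ by $\chi_{E_{\lb}}G_{\lb}$, where
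\[
E_{\lb}=\big\{\xb:\ \dist(x_i,2^{-l_i-1}\Z)\le(m+1)2^{-l_i-n_i}\ \text{whenever}\ n_i>0\big\}.
\]
For every cell $I$ of level $\lb$,
\begin{equation}\label{density}
|E_{\lb}\cap I|\lesssim2^{-|\nb_+|_1}|I|.
\end{equation}
Since $G_{\lb}$ is almost constant on these cells, $\|\chi_{E_{\lb}}G_{\lb}\|_p\lesssim2^{-|\nb_+|_1/p}\|G_{\lb}\|_p$. In case (i) this gives \eqref{shift} with $\tau=2m-1+1/p>r$.

\emph{Step 3: summation.} In all cases \eqref{shift} now holds with $a<r<\tau$, so its right-hand side decays geometrically in $\nb$. We have $\omega_{\jb}f\le\sum_{\nb}\omega_{\jb}g_{\jb-\nb}$. With $u=\min\{1,p,\theta\}$ we conclude that
\[
\|(\omega_{\jb}f)\|_Y^u\le\sum_{\nb\in\Z^d}\|(\omega_{\jb}g_{\jb-\nb})_{\jb}\|_Y^u\lesssim\|(G_{\lb})\|_Y^u\lesssim\|(h_{\lb})\|_Y^u.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $f\in S^r$. The functions $g_{\lb}=h_{\lb}=\delta_{\lb}[f]$ are band-limited and belong to $L_p$, so they are bounded and form blocks of type (I). Their sum in $\mathcal S'(\R^d)$ is $f$. By Proposition~\ref{prop-main} and Lemma~\ref{lem-diff}, $f$ is bounded and continuous, and
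\begin{equation}\label{analysis}
\|\lambda(f)\|_{\seq^r}\lesssim\|(\omega_{\jb}f)\|_Y\lesssim\|f\|_{S^r}.
\end{equation}
Next let $\mu\in\seq^r$. Each of its levels lies in $\ell_p$ and defines a block of type (II). By Lemma~\ref{lem-bern} and Proposition~\ref{prop-main}, the series $T\mu=\sum_{\jb,\kb}\mu_{\jb,\kb}s_{\jb,\kb}$ converges absolutely at every point. As before,
\begin{equation}\label{synthesis}
\|T\mu\|_{S^r}\lesssim\|(\omega_{\jb}T\mu)\|_Y\lesssim\|\mu\|_{\seq^r}.
\end{equation}
Lemma~\ref{lem-exp} shows that $T\lambda(f)=f$. This proves the pointwise expansion and the norm equivalence.

For a finite set $\Lambda$ of indices $(\jb,\kb)$ let $\mu^\Lambda$ be the sequence $\lambda(f)$ with the entries in $\Lambda$ replaced by zero. Then
\[
f-\sum_{(\jb,\kb)\in\Lambda}\lambda_{\jb,\kb}(f)s_{\jb,\kb}=T\mu^\Lambda.
\]
Let $\Lambda$ increase to the whole index set in any manner. If $\max\{p,\theta\}<\infty$, then $\|\mu^\Lambda\|_{\seq^r}\to0$ by dominated convergence, and \eqref{synthesis} gives unconditional convergence in $S^r$.

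For the last assertion we may take $\varepsilon$ so small that $r-\varepsilon$ is still admissible, since $S^{r-\varepsilon}$ grows with $\varepsilon$. The levels with $|\jb|_1>N$ contribute at most $2^{-\varepsilon N}\|\lambda(f)\|_{\seq^r}$ to $\|\mu^\Lambda\|_{\seq^{r-\varepsilon}}$. On each of the finitely many other levels, $\mu^\Lambda$ tends to zero in $\ell_p$. This is clear if $p<\infty$, and if $f$ has compact support the level has only finitely many nonzero entries. Thus $\|\mu^\Lambda\|_{\seq^{r-\varepsilon}}\to0$, and \eqref{synthesis} with $r-\varepsilon$ in place of $r$ finishes the proof. \qed

\begin{remark}
In \cite[Propositions 3.7 and 3.8]{DU20} the inequality \eqref{synthesis} is also obtained for smaller $r$, outside the range of the theorem. We do not recover these cases. Instead we use the condition $r>a$, which the theorem provides anyway, in both directions. This is why the crude factor $2^{a|\nb_-|_1}$ in \eqref{key} suffices for splines too.
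\end{remark}

\section{Two complements}

\subsection{The coefficient map is onto}
The following biorthogonality argument is that of \cite[Section 3]{DU19}.

\begin{prop}
Under the assumptions of Theorem~\ref{main}, the map $\lambda:S^r\to\seq^r$ is an isomorphism with inverse $T$. In particular, $(s_{\jb,\kb})$ is an unconditional basis of $S^r$ if $\max\{p,\theta\}<\infty$.
\end{prop}

\begin{proof}
It remains to show that $\lambda(T\mu)=\mu$. The series $T\mu$ converges pointwise and each functional involves finitely many points. So it suffices to check that the univariate $\lambda_{j,k}$ and $s_{l,n}$ are biorthogonal. For $j\ge0$, dilating \eqref{parts} gives
\[
\lambda_{j,k}(s_{l,n})=(-1)^m2^{j(1-m)}\langle s_{l,n}^{(m)},\psi(2^j\cdot-k)\rangle.
\]
Here $s_{-1,n}^{(m)}\in V_0$, and $s_{l,n}^{(m)}=(-1)^m2^{lm}\psi^*(2^l\cdot-n)\in W_l$ for $l\ge0$. The claim follows from (S2) and the orthogonality of $V_0,W_0,W_1,\dots$. For $j=-1$ it follows from (S1) and the fact that $v$ vanishes on $\Z$. Indeed, the sum $\sum_{\nu\in\Z}(-1)^\nu N_{2m}(\nu+1)N_{2m}(2k-\nu)$ changes sign under $\nu\mapsto2k-1-\nu$.
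\end{proof}

\subsection{A larger range in the $F$-case}
The next range is indicated in \cite[Remark 3.3]{DU20}, with a reference to an interpolation argument from \cite{By18}. For the corresponding sharp range for orthogonal spline wavelets see \cite{Sr20}. Here it follows from \eqref{density} by a standard duality argument.

\begin{prop}
If $p,\theta<\infty$, then Theorem~\ref{main}\,{\rm(ii)} holds for
\[
\max\{1/p,1/\theta\}<r<2m-1+\min\{1,1/p,1/\theta\}.
\]
\end{prop}

\begin{proof}
Choose $0<\beta<\min\{1/p,1/\theta\}$ with $r<2m-1+\beta$. We only have to prove \eqref{shift} with $\tau=2m-1+\beta$ for blocks of type (II). Fix $\nb$ and put
\[
\rho=2^{-|\nb_+|_1},\qquad H_{\lb}=(2^{r|\lb|_1}G_{\lb})^{1/a},\qquad Z=L_{ap}(\ell_{a\theta}),\qquad 1/t=1-\beta/a.
\]
Then $1<t<\min\{(ap)',(a\theta)'\}$, where primes denote conjugate exponents. Let $(\phi_{\lb})$ be a nonnegative element of the dual space $Z'$, and let $M$ be the maximal operator of Appendix A.2. H\"older's inequality and \eqref{density} give, for each cell $I$ of level $\lb$,
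\[
\int_{E_{\lb}\cap I}\phi_{\lb}\lesssim\rho^{\beta/a}|I|\Big(\frac1{|I|}\int_I\phi_{\lb}^t\Big)^{1/t}\le\rho^{\beta/a}\int_I\big(M(\phi_{\lb}^t)\big)^{1/t}.
\]
Since $H_{\lb}$ is almost constant on $I$, summation and \eqref{FS} yield
\[
\sum_{\lb}\int_{E_{\lb}}H_{\lb}\phi_{\lb}\lesssim\rho^{\beta/a}\sum_{\lb}\int H_{\lb}\big(M(\phi_{\lb}^t)\big)^{1/t}\lesssim\rho^{\beta/a}\|(H_{\lb})\|_Z\|(\phi_{\lb})\|_{Z'}.
\]
Taking the supremum over the unit ball of $Z'$ and raising to the power $a$, we obtain $\|(\chi_{E_{\lb}}G_{\lb})\|_Y\lesssim\rho^\beta\|(G_{\lb})\|_Y$. This is the required gain in \eqref{shift}.
\end{proof}

\appendix
\section{Function spaces and maximal functions}

\subsection{Besov and Triebel--Lizorkin spaces with mixed smoothness}
Let $r\in\R$ and $0<p,\theta\le\infty$, with $p<\infty$ in the $F$-case. For a sequence $(h_{\jb})_{\jb\in\N_{-1}^d}$ of measurable functions put
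\[
\|(h_{\jb})\|_Y=
\begin{cases}
\Big(\sum_{\jb}2^{\theta r|\jb|_1}\|h_{\jb}\|_p^\theta\Big)^{1/\theta}&\text{in the $B$-case},\\[2ex]
\Big\|\Big(\sum_{\jb}2^{\theta r|\jb|_1}|h_{\jb}|^\theta\Big)^{1/\theta}\Big\|_p&\text{in the $F$-case},
\end{cases}
\]
with a supremum if $\theta=\infty$. This quasi-norm is monotone, and its power with exponent $\min\{1,p,\theta\}$ is countably subadditive.

Let $\varphi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. Put $\varphi_{-1}=\varphi$ and $\varphi_j(\xi)=\varphi(2^{-j-1}\xi)-\varphi(2^{-j}\xi)$ for $j\ge0$. With $\cf f(\xib)=\int f(\xb)e^{-\mathrm{i}\xb\cdot\xib}\,d\xb$, extended to $\mathcal S'(\R^d)$, let
\[
\delta_{\jb}[f]=\cf^{-1}\big[(\varphi_{j_1}\otimes\dots\otimes\varphi_{j_d})\cf f\big].
\]
Then $f=\sum_{\jb}\delta_{\jb}[f]$ in $\mathcal S'(\R^d)$. The spaces $S^r_{p,\theta}B$ and $S^r_{p,\theta}F$ consist of all $f\in\mathcal S'(\R^d)$ for which
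\[
\|f\|_{S^r}=\|(\delta_{\jb}[f])\|_Y
\]
is finite, see \cite{ST87} and \cite[Appendix A.1]{DU20}. Starting the levels at $-1$ instead of $0$ only changes the quasi-norm by a constant factor. We use the following consequence of Nikol'skii's inequality \cite[1.4.1]{Tr83}: a tempered distribution with compact spectrum which belongs to $L_p$ for some $0<p\le\infty$ is a bounded function.

Let $I_{j,k}=[2^{-j}k,2^{-j}(k+1))$ for $j\ge0$ and $I_{-1,k}=[k-1/2,k+1/2)$. The rectangles $I_{\jb,\kb}=\prod_iI_{j_i,k_i}$, $\kb\in\Z^d$, are the cells of level $\jb$, and $\chi_{\jb,\kb}$ are their indicator functions. The spaces $s^r_{p,\theta}b$ and $s^r_{p,\theta}f$ consist of all sequences $\mu=(\mu_{\jb,\kb})$ for which
\[
\|\mu\|_{\seq^r}=\Big\|\Big(\sum_{\kb\in\Z^d}\mu_{\jb,\kb}\chi_{\jb,\kb}\Big)_{\jb}\Big\|_Y
\]
is finite.

\subsection{Maximal inequalities}
Let $Mh(\xb)$ be the supremum of the means of $|h|$ over all rectangles containing $\xb$. The operator $M$ is bounded on $L_q(\R^d)$ for $1<q\le\infty$, and
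\begin{equation}\label{FS}
\|(Mh_{\jb})\|_{L_q(\ell_\kappa)}\lesssim\|(h_{\jb})\|_{L_q(\ell_\kappa)},\qquad1<q<\infty,\quad1<\kappa\le\infty.
\end{equation}
These are the univariate inequalities of Hardy--Littlewood and Fefferman--Stein \cite{FS71}, applied in each variable in turn. We deduce \eqref{max} by Peetre's method \cite{Pe75}.

\begin{proof}[Proof of \eqref{max}]
Fix $\lb$ and $\xb$, and write $h=h_{\lb}$. Since $h$ is bounded, there is a point $\yb$ with
\[
w_{\lb}(\xb-\yb)P_{\lb}h(\xb)\le2|h(\yb)|.
\]
We claim that $|h|\ge|h(\yb)|/2$ on a rectangle $I\ni\yb$ with sides $\asymp2^{-l_i}$. For type (II) take the cell containing $\yb$. For type (I), Lemma~\ref{lem-bern} and \eqref{slow} give
\[
|\partial_ih(\zb)|\lesssim2^{l_i}P_{\lb}h(\yb)\le2^{l_i+1}|h(\yb)|\qquad\text{for }\zb\in\yb+2^{-\lb}[-1,1]^d.
\]
So we can take $I=\yb+2^{-\lb}[-c,c]^d$ with a small constant $c>0$.

The smallest rectangle $R$ containing $I$ and $\xb$ satisfies $|R|\lesssim w_{\lb}(\xb-\yb)^{1/a}|I|$. Therefore
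\[
\big(P_{\lb}h(\xb)\big)^{1/a}\lesssim\frac{|I|}{|R|}\,|h(\yb)|^{1/a}\lesssim\frac1{|R|}\int_R|h|^{1/a}\le M\big(|h|^{1/a}\big)(\xb).
\]
By \eqref{choice} we have $ap>1$, and in case (ii) also $a\theta>1$. Thus \eqref{max} follows from the boundedness of $M$ on $L_{ap}$ in case (i), and from \eqref{FS} with $q=ap$ and $\kappa=a\theta$ in case (ii).
\end{proof}

\end{document}
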